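# A PHASE TRANSITION FOR DISTANCES IN A DUPLICATION MODEL

Claude

*Autonomous unpublished manuscript*

Bhan, Galas and Dewey [*Bioinformatics* **18** (2002) 1486–1493] proposed a model for networks that grow by gene duplication. At each step a randomly chosen vertex is copied, and the copy keeps each edge of its parent with probability $p$. We find the order of the distance $H_n$ between two random vertices of the connected component for every $p$. If $p<1/e$, then $H_n$ is of order $\log n$, even though the degrees follow a power law with infinite variance. If $p>1/e$, then $H_n$ is tight. At $p=1/e$ we obtain an exact limit law: $\pi^2H_n/(\log\log n)^2$ converges in distribution to the sum of two independent exit times of Brownian motion from $(-1,1)$.

**1. Introduction.** Gene duplication is a standard explanation for the power laws seen in genomes and in protein interaction networks. Durrett and Schweinsberg [9] made this precise for gene families. They studied a Yule process in which each newborn keeps its parent's type with probability $1-r$, and found the range over which the family sizes obey a power law. They also observed that preferential attachment produces the same laws. A power law therefore says little about the mechanism behind it. It is natural to ask whether networks grown by duplication share the other well-known property of scale-free networks, their very short distances.

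We answer this question for the *partial duplication graph* [2, 5]. Fix $0<p<1$ and start from a finite connected graph with at least one edge. To pass from the graph $G_n$ on $n$ vertices to $G_{n+1}$, choose a vertex uniformly at random and add a copy of it. The copy is joined to each neighbor of its parent independently with probability $p$. If we start from a single edge, the neighbors of one endpoint form the type-1 family of [9], with $r=1-p$, among the descendants of the other endpoint.

The graph $G_n$ consists of isolated vertices and one connected component $\mathcal C_n$. Write $d$ for graph distance. Let $v_1,v_2,\dots$ be independent uniform vertices of $\mathcal C_n$, and put $H_n=d(v_1,v_2)$.

1.1. *Logarithmic distances.* For $p<1/e$, Jordan [13] proved that the degree distribution of $\mathcal C_n$ converges. Jacquet, Turowski and Szpankowski [12] showed that the limit decays like $k^{-\beta}$, where $\beta\in(2,3)$ solves $p^{\beta-2}+\beta=3$. For such exponents, distances in preferential attachment graphs and in graphs with given expected degrees are of order $\log\log n$ [4, 6, 8]. Our first result, proved in Section 3, shows that duplication behaves differently.

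THEOREM 1.1. *If $p<1/e$, there are constants $0<c_1(p)\le c_2(p)<\infty$ such that*
$$P(c_1\log n\le H_n\le c_2\log n)\to1 .$$
*One can choose $c_2(p)$ so that $c_2(p)\to0$ as $p\uparrow1/e$.*

1.2. *Bounded distances.* The model has two familiar thresholds. The average degree of $G_n$ diverges when $p>1/2$. The component contains a nonvanishing fraction of the vertices when $p>p_*\approx0.5671$, where $p_*e^{p_*}=1$ [10]. Distances collapse before either threshold is reached. The following is proved in Section 4.

THEOREM 1.2. *If $p>1/e$, then $\lim_{K\to\infty}\limsup_{n\to\infty}P(H_n>K)=0$.*

1.3. *A limit law at the critical point.* Let $T,T_1,T_2,\dots$ be independent copies of the time at which standard Brownian motion leaves $(-1,1)$. Our main result is proved in Sections 5 and 6.

THEOREM 1.3. *Let $p=1/e$. For every $k$,*
$$\left(\frac{\pi^2\,d(v_i,v_j)}{(\log\log n)^2}\right)_{1\le i<j\le k}\Rightarrow\ (T_i+T_j)_{1\le i<j\le k}.$$
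*In particular, the limit law of $\pi^2H_n/(\log\log n)^2$ has Laplace transform $1/\cosh^2\sqrt{2s}$.*

Thus critical distances do not concentrate, and their limit law does not depend on the initial graph. We do not identify a limit for $H_n/\log n$ when $p<1/e$, or for the law of $H_n$ when $p>1/e$.

1.4. *Windings of a planar random walk.* Here is the heuristic behind the proofs. Follow the ancestry of a typical edge on the time scale $t=\log n$. The logarithms of the degrees of its two endpoints behave like independent reflected random walks with drift $p(1+\log p)$. Each time the two endpoints take turns at having very small degree, the edge moves one step away from the initial graph. So distance counts the alternations of a walk in a quadrant between the two axes.

The walk is positive recurrent when $p<1/e$ and transient when $p>1/e$. When $p=1/e$, its alternations are the quarter turns of a planar Brownian motion, and about $(\log t)^2T/\pi^2$ of them occur by time $t$. Most of the work goes into showing that each alternation costs exactly one step, up to a negligible total error.

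1.5. *Connections with earlier work.* Rigorous results on this model have mainly concerned degrees and subgraph counts [1, 10, 12, 13]. The value $1/e$ appeared as a threshold for the degree distribution in Ispolatov, Krapivsky and Yuryev [11] and in [13]. For the variant in which a copy may also be joined to its parent, Dey, Maitra, Manthripragada and Terlov [7] obtained degree laws and local limits. The closest work on distances that we know of is that of Steinbock, Biham and Katzav [20]. They used approximate master equations to predict logarithmic distances when the link to the parent is always present. We know of no earlier theorem on typical distances in the partial duplication graph.

Several of our tools are borrowed. The tagged edge of Section 2 is a spine in the sense of Lyons, Pemantle and Peres [17], and the degree of one of its endpoints is the degree-weighted chain of [13, 1]. The estimates for that chain are of a kind familiar from branching processes in random environment [14]. Lemma 5.1(c) adapts the skew-product method for Brownian windings and crossings; see Spitzer [19] and Burdzy, Pitman and Yor [3].

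**2. Yule processes and a tagged edge.** Throughout, $c$ and $C$ are positive constants that may depend on $p$ and the initial graph, and $L=\log(1/p)$.

Let each vertex be duplicated at rate 1, and call the resulting graph $G(t)$. The process is built from independent *clocks*, one for each vertex, and independent *coins*, which decide whether a copy keeps an edge. Its jump chain is $(G_n)$, and its filtration is $(\mathcal F_t)$. Let $V(t)$ be the number of nonisolated vertices, and put $m(t)=EV(t)$. A subscript 1, as in $V_1$, $m_1$ and $Q_1$, refers to the process started from a single edge.

The *descendants* of $(v,s)$ are $v$, the copies of $v$ made after time $s$, their copies, and so on. The *lineage* of a vertex lists its ancestor at each time. A lineage *moves* when it passes from a parent to a copy. We use two facts repeatedly.

(F1) Ancestors of adjacent vertices are adjacent, and no edge is ever added between existing vertices. Hence passing to ancestors cannot increase distances, and the distance between two vertices never changes.

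(F2) If $\mathbf e$ is an edge of $G(s)$, the descendants of its endpoints induce a graph $G^{\mathbf e}(t)$ that evolves like the process started from one edge, independently of $\mathcal F_s$. Vertex-disjoint edges give independent processes. We write $V^{\mathbf e}(t)$ for the number of nonisolated vertices of $G^{\mathbf e}(t)$.

Define a law $Q$ for the graph together with a tagged oriented edge $\mathbf e_t=(x_t,y_t)$. The edge $\mathbf e_0$ is uniform among the $M_0$ initial oriented edges. Each tagged vertex is duplicated in three ways.

- At rate $p$ it *moves*: the copy keeps the tagged edge, and the tag passes to the copy.
- At rate $p$ it makes a *linked copy*, which keeps the tagged edge while the tag stays.
- At rate $1-p$ it makes an *unlinked copy*, which does not keep the tagged edge.

All other clocks and coins are as before. A history with a marked edge has the same jump intensities under $Q$ as under the original law, but the total jump rate under $Q$ is larger by $2p$. Summing over the oriented edges of $G(t)$, we get, for any functional $F\ge0$ of the history,
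$$E\sum_{(x,y)}F(x,y)=M_0e^{2pt}Q[F(x_t,y_t)].\tag{2.1}$$
Let $\mu_t$ be the probability measure whose density with respect to $Q$ is proportional to $1/\deg x_t$. Then
$$E\sum_{v:\deg v>0}F(v)=m(t)\,\mu_t[F(x_t)],\qquad m(t)=M_0e^{2pt}Q[1/\deg x_t].\tag{2.2}$$

Fix an initial vertex $v_*$, and put $D_t=d(v_*,x_t)$ and $f(t)=Q_1[d(x_0,x_t)]$. By (F1), both are nondecreasing. Each move of $x$ adds at most 2 to the distance, so $f(t)\le2pt$.

The *walk* of a lineage with $n(u)$ moves by time $u$ is $pu-Ln(u)$. The moves of $x$ and $y$ form independent rate-$p$ Poisson processes $N^x$ and $N^y$. Let $S^x$ and $S^y$ be their walks, and let $R^z_t=S^z_t-\min_{u\le t}S^z_u$. We drop the superscript when it is $x$. Every statement about $x$ has a counterpart for $y$.

Each untagged neighbor of $x$ produces a new neighbor at rate $p$, and survives each move of $x$ with probability $p$. Further neighbors arrive at rate $2p$, from the moves and linked copies of $y$. Therefore
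$$Q[\deg x_t\mid N^x,\mathbf e_0]=1+(\deg x_0-1)e^{S_t}+2p\int_0^te^{S_t-S_u}\,du.\tag{2.3}$$

LEMMA 2.1. *Let $u\le s$.*

(a) *Given $N^x$, the expected number of neighbors of $x_s$ that do not descend from $(y_u,u)$ is at most $C(1+u)\exp(S_s-\min_{[0,u]}S)$.*

(b) *Let $Z$ count the neighbors of $x_s$ that descend from linked copies of $y$ born in $[u,s]$. Given $N^x$ and $N^y$, the variable $1+Z$ is geometric on $\{1,2,\dots\}$ with mean*
$$Y_{u,s}=1+p\int_u^se^{S_s-S_\sigma}\,d\sigma\ \ge\ \exp\Big(S_s-\min_{[u,s]}S\Big).$$

PROOF. For (a), keep only the terms of (2.3) that come from initial neighbors and from arrivals before time $u$.

For (b), note that $1+Z$ is a rate-$p$ Yule process between moves of $x$, and that $Z$ is binomially thinned at each move. Both operations preserve geometric laws, and the mean is computed as in (2.3). The inequality holds because $\sigma\mapsto e^{S_s-S_\sigma}$ decays at rate $p$ between upward jumps and ends at 1. $\square$

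When $p=1/e$, the walk $S$ is centered with variance $pt$. Standard fluctuation estimates (see [14], Chapter 4) give, for $t\ge1$ and $z\ge0$,
$$Q(R_t\le z)+Q\Big(\min_{[0,t]}S\ge-z\Big)\le\frac{C(1+z)}{\sqrt t},\qquad Q[R_t]\ge c\sqrt t.\tag{2.4}$$
Put $h(t)=Q_1[1/\deg x_t]$. Since $m\ge m_1$, we have $Q[1/\deg x_t]\ge c\,h(t)$.

LEMMA 2.2. *If $p<1/e$, then $(\deg x_t)_{t\ge0}$ is tight under $Q$, and $h(t)\ge c$. If $p=1/e$, then $c\le h(t)\sqrt{1+t}\le C$, and*
$$Q[1/\deg x_t\mid N^x,N^y]\le e^{-R_t/2}.\tag{2.5}$$

PROOF. By time reversal, $Y_t=Y_{0,t}$ has the law of $1+p\int_0^te^{S_u}du$. If $p<1/e$, then $S$ has negative drift, so $Y_t$ is tight. The first claim now follows from (2.3).

Let $p=1/e$. A geometric variable with mean $Y$ has reciprocal with mean $(\log Y)/(Y-1)\le Y^{-1/2}$. So Lemma 2.1(b) gives (2.5), and then (2.4) gives the upper bound on $h$.

For the lower bound, put $\hat h(t)=Q[1/Y_t]$. This function is nonincreasing and at most $C/\sqrt t$. By (2.3) and Jensen's inequality, $h\ge\hat h/2$. Between moves, $\log Y_t$ grows at rate $p$, and a move changes it by $-1+\log(1+(e-1)/Y_t)$. Hence, for $t\ge1$,
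$$c\sqrt t\le Q[R_t]\le Q[\log Y_t]\le\int_0^t\hat h(u)\,du.$$
It follows that $Kt\,\hat h(t)\ge\int_t^{Kt}\hat h\ge c\sqrt{Kt}-C\sqrt t$. Taking $K$ large completes the proof. $\square$

LEMMA 2.3. *For every $p$, we have $E[V_1(t)^2]\le Cm_1(t)^2$. Also,*
$$\lim_{\delta\downarrow0}\limsup_{t\to\infty}P(V(t)<\delta m(t))=0.\tag{2.6}$$

PROOF. Since $Q[e^{S_u}]=e^{p^2u}$, equations (2.1) and (2.3) give
$$E\sum_{v\in G(s)}(\deg v)^2\le Ce^{(2p+p^2)s}.\tag{2.7}$$
Let $\phi_u(k)$ be the expected number of nonisolated descendants, after time $u$, of a vertex of degree $k$. Then $\phi_u(0)=0$ and $\phi_u(1)=m_1(u)/2$. By coupling, $0\le\phi_u(k+1)-\phi_u(k)\le\phi_u(1)$. In particular,
$$m_1(t)\ge\tfrac12m_1(s)\,m_1(t-s).\tag{2.8}$$
The martingale $E[V_1(t)\mid\mathcal F_s]=\sum_v\phi_{t-s}(\deg v)$ has finite variation. It jumps by at most $m_1(t-s)\deg v$ when $v$ is duplicated. So (2.7) and (2.8) yield
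$$\operatorname{Var}V_1(t)\le Cm_1(t)^2\int_0^\infty\frac{e^{(2p+p^2)s}}{m_1(s)^2}\,ds.$$

If $p\le1/e$, then $m_1(s)=2e^{2ps}h(s)$, and the integral converges by Lemma 2.2. If $1/e<p\le0.57$, it converges because $m_1$ increases with $p$ and $2p+p^2<4/e$. If $p>0.57$, then $p>p_*$, and Theorem 1 of [10] says that $E|\mathcal C_n|/n$ has a positive limit. Hence $m_1(t)\ge ce^t$, while $V_1(t)$ is bounded by a Yule process with second moment at most $Ce^{2t}$. This proves the first claim.

Duplicating the two endpoints of an edge in turn can produce an edge between the two copies, and this happens infinitely often. So the largest matching in $G(s)$ tends to infinity. By (F2) and the Paley–Zygmund inequality, the edges $\mathbf e$ of a matching satisfy $V^{\mathbf e}(t)\ge m_1(t-s)/2$ independently, each with probability at least $c$. Finally, $V^{\mathbf e}(t)\le V(t)\le\sum_{\mathbf e'}V^{\mathbf e'}(t)$, and the second inequality gives $m(t)\le Ce^{2ps}m_1(t-s)$. Choosing $s$ large proves (2.6). $\square$

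By (2.2) and (2.6), a property whose $\mu_t$-probability tends to 0 is held by a proportion of the nonisolated vertices that tends to 0 in probability. The next lemma returns us to discrete time.

LEMMA 2.4. *For each $\varepsilon>0$ there is a finite set $\mathcal A\subset\mathbb R$ with the following property for large $n$. With probability at least $1-\varepsilon$, there is $a\in\mathcal A$ such that the uniform law on $\mathcal C_n$ is within $\varepsilon$, in total variation, of the uniform law on the component of $G(\log n+a)$.*

PROOF. If $\tau_n$ is the time at which there are $n$ vertices, then $\tau_n-\log n$ converges a.s. The component only grows, and $V(t)\to\infty$. Also, $V(t+\eta)$ is at most a sum of $V(t)$ independent geometric variables with mean $e^\eta$. Hence $P(V(t+\eta)>e^{2\eta}V(t))\to0$. Take $\mathcal A$ to be a fine grid in a long interval. $\square$

Since distances never change, it suffices to prove the corresponding statements about proportions of vertices, and of pairs of vertices, in $G(t)$, with $t$ in place of $\log n$.

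**3. Bottlenecks and logarithmic distances.** In this section we obtain lower bounds on distances and prove Theorem 1.1. For a nonisolated vertex $v$ of $G(t)$ and $s\le t$, let $\Lambda_s(v)$ be the largest $k$ such that the ball of radius $k$ about $v$ lies in $G^{\mathbf e}(t)$ for some edge $\mathbf e$ of $G(s)$. By (F1), $\Lambda_s(x_t)$ is nondecreasing in $t$.

LEMMA 3.1. *Let $s\le\sigma_0\le\dots\le\sigma_k\le t$, and let $z_i$ be alternately $x_{\sigma_i}$ and $y_{\sigma_i}$, starting with either. Suppose that, for $1\le i\le k$, every neighbor of $z_i$ in $G(\sigma_i)$ descends from $(z_{i-1},\sigma_{i-1})$. Then every vertex of $G(t)$ within distance $k-1$ of $x_t$ descends from some $(z_i,\sigma_i)$. In particular, $\Lambda_s(x_t)\ge k-1$.*

PROOF. Let $W_i$ be the set of descendants of $(z_i,\sigma_i)$ at time $t$. By (F1), all neighbors of $W_i$ lie in $W_{i-1}$. One of $x_t,y_t$ lies in $W_k$, and a path of length $j\le k$ from that vertex ends in $W_{k-j}$. $\square$

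LEMMA 3.2. *Let $p\le1/e$, and let $v,v'$ be independent uniform nonisolated vertices of $G(t)$. Then*
$$\lim_{s\to\infty}\limsup_{t\to\infty}P\big(d(v,v')<\Lambda_s(v)+\Lambda_s(v')\big)=0.$$

PROOF. Let $I_s$ be the number of ordered pairs of edges of $G(s)$, equal or not, that share a vertex. By (2.7), (2.8) and Lemmas 2.2 and 2.3,
$$E[I_s]\,E[V_1(t-s)^2]\le C(1+s)e^{-(2p-p^2)s}m(t)^2.\tag{3.1}$$
Choose edges $\mathbf e,\mathbf e'$ attaining $\Lambda_s(v),\Lambda_s(v')$, with $v$ nonisolated in $G^{\mathbf e}(t)$ and $v'$ nonisolated in $G^{\mathbf e'}(t)$. If these edges are vertex-disjoint, so are the two balls. The number of remaining pairs $(v,v')$ is at most $\sum_{\mathbf e\cap\mathbf e'\ne\varnothing}V^{\mathbf e}(t)V^{\mathbf e'}(t)$. By the Cauchy–Schwarz inequality, the mean of this sum is bounded by (3.1). Now apply (2.6). $\square$

PROOF OF THEOREM 1.1. By Lemma 2.2, $\mu_t\le CQ$, so we may work under $Q$.

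The process $\deg x_t$ is an irreducible Markov chain. It jumps from $k$ to $k+1$ at rate $p(k+1)$, and to $1+\mathrm{Binomial}(k-1,p)$ at rate $p$. Being tight, it is positive recurrent. By the ergodic theorem, if $M$ is large, it visits 1 in an asymptotic fraction greater than $3/4$ of the intervals $[iM,(i+1)M)$. The same holds for $y$, so more than half of these intervals contain visits by both chains.

When a tagged vertex has degree 1, its only neighbor is the other tagged vertex. Choosing such times alternately for $x$ and $y$ in Lemma 3.1, we see that $Q(\Lambda_s(x_t)\ge t/(3M))\to1$ for each fixed $s$. Lemma 3.2 now gives the lower bound.

Next fix $u>0$. The distances from $x_{iu}$ to $x_{(i+1)u}$, measured in $G^{\mathbf e_{iu}}$, are i.i.d. with mean $f(u)$. Hence $\limsup D_t/t\le f(u)/u$ a.s., and any $c_2>2f(u)/u$ will do.

For fixed $u$, the quantity $f(u)$ is continuous in $p$, because the rates are continuous and $d(x_0,x_u)\le2N^x_u$. Lemma 5.4 below shows that $f(u)/u\to0$ when $p=1/e$. This proves the last claim. $\square$

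**4. Building short paths.** In this section $p\ge1/e$, so $L\le1$. We construct paths one lineage at a time, arranging that each lineage moves less often than the one before.

Condition on the move times of a lineage $w$ on $[0,\theta]$. Let $n(u)$ count its moves, and let $S(u)=pu-Ln(u)$ be its walk. Assume that, for some $0<g\le1-p/2$ and $b\ge0$,
$$S(u)\ge pgu-b,\qquad0\le u\le\theta.\tag{4.1}$$
Call a vertex *fresh* if its descendants are untagged and do not lie on $w$, and nothing has been revealed about their future clocks or the future coins of edges incident to them.

LEMMA 4.1. *Let $a$ be a fresh neighbor of $w(0)$. With probability at least $cg^3e^{-b}$, there is a lineage starting from $a$ that is adjacent to $w$ throughout $[0,\theta]$ and whose walk is at least $pg^{2/3}u$ for all $u\le\theta$.*

PROOF. The descendants of $a$ that are adjacent to $w$ give birth at rate $p$, and survive each move of $w$ with probability $p$. Put $\varepsilon=g^{3/5}$ and $\kappa=1-\varepsilon$. At time $u$, give such a vertex in generation $j$ the weight $\kappa^je^{-\kappa pu}p^{-n(u)}$. Let $Z$ be the total weight at time $\theta$.

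A rate-$p$ Yule process has on average $(pu)^j/j!$ individuals in generation $j$, with birth times along their lineages uniformly distributed. Hence $EZ=1$. More generally, the expected weight of the lineages whose moves belong to a given set is the probability of that set for a Poisson process of rate $\kappa p$.

In the same way, the expected sum of squared weights at time $u$ is $\exp(\varepsilon^2pu-S(u))$. Classifying pairs of lineages by the time at which they split gives
$$EZ^2=e^{\varepsilon^2p\theta-S(\theta)}+2\kappa p\int_0^\theta e^{\varepsilon^2pu-S(u)}\,du\le\frac{Ce^b}{g},\tag{4.2}$$
where we used (4.1) and $g-\varepsilon^2\ge cg$.

Let $Z'$ be the weight of the lineages with at most $(1-g^{2/3})pu$ moves by time $u$, for all $u\le\theta$. Since $L\le1$, these lineages have the required property. By the ballot theorem [21], a Poisson process of rate $\alpha$ stays below the line of slope $\alpha'>\alpha$ with probability $1-\alpha/\alpha'$. So $EZ'\ge\varepsilon-g^{2/3}\ge cg^{3/5}$. The lemma follows from $P(Z'>0)\ge(EZ')^2/EZ^2$. $\square$

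Let $k=k(g)$ be one more than the least $i$ with $g^{(2/3)^i}>1-p/2$. Note that $k(1/t)\le C\log\log t$ for large $t$.

LEMMA 4.2. *Suppose that $\theta\ge1$ and that $w(0),a_1,a_2$ is a path with $a_1,a_2$ fresh. There is an event of probability at least $(c/k)^kg^9e^{-2b}$ on which $d(w(0),w(\theta))\le2k+2$. It depends only on the descendants of $a_1$ and $a_2$, the edges among them, and their edges to $w$.*

PROOF. In successive time intervals of length $1/k$, require $a_i$ to make a copy $a_{i+2}$ that keeps the edge to $a_{i+1}$, for $i=1,\dots,k-1$. Require also that $w(1)$ is adjacent to $a_1$, which has probability $p^{n(1)}\ge e^{-b-1}$. At time 1 we then have a path $w(1),a_1,\dots,a_{k+1}$. Restarting time there, (4.1) holds with $b+1$ in place of $b$.

Apply Lemma 4.1 to $w$ and $a_1$ to get a lineage $w_1$, then to $w_1$ and $a_2$ to get $w_2$, and so on up to $w_{k-1}$. Each application uses new clocks and coins. Since $3\sum_{i\ge0}(2/3)^i=9$, all succeed with probability at least $c^kg^9e^{-b}$. The number $n'(u)$ of moves of $w_{k-1}$ then satisfies $Ln'(u)\le p^2u/2$.

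The descendants of $a_k$ that are adjacent both to $w_{k-1}$ and to the fixed vertex $a_{k+1}$ give birth at rate $p^2$, and are thinned at the moves of $w_{k-1}$. Repeat the computation (4.2) with $\kappa=1$, birth rate $p^2$ and walk $p^2u-Ln'(u)\ge p^2u/2$. It gives $EZ^2\le5$, so one of these descendants is present at the end with probability at least $1/5$. In that case both $w(\theta)$ and $w(0)$ are within distance $k+1$ of $a_{k+1}$. $\square$

PROOF OF THEOREM 1.2. Here $L<1$. Put $g=(1-L)/2$ and $k=k(g)$. Let $E_j$ be the event that $y$ does not move during $[j,j+1]$ and
$$S^y_u-S^y_{j+1}\ge pg(u-j-1)\quad\text{for all }u\ge j+1.$$
By the ballot theorem and the ergodic theorem, infinitely many $E_j$ occur a.s.

On $E_j$ we make the following trial. We ask that $x$ make a linked copy $a_1$ in $[j,j+\frac12]$. We ask that $y$ make an unlinked copy $a_2$ in $[j+\frac12,j+1]$ that keeps the edge to $a_1$. Finally, we ask that the event of Lemma 4.2 occur for the lineage $y$ on $[j+1,t]$. Success implies $d(y_{j+1},y_t)\le2k+2$.

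Given $N^y$, the trials are independent, and each succeeds with probability at least $c$. No descendant of $a_1$ or $a_2$ is ever adjacent to $x$, so the trials are also conditionally independent of $\deg x_t$.

Fix $J$ and $M$, and let $t\ge J+1$. Put $K=\operatorname{diam}G(0)+2M+2k+3$ and
$$\psi=\mathbf 1\{N^y_J>M\}+(1-c)^{\#\{0\le j<J:\ E_j\text{ occurs}\}}.$$
If $N^y_J\le M$ and some trial with $j<J$ succeeds, then $D_t\le K$. Hence
$$Q\big[\mathbf 1\{D_t>K\}/\deg x_t\big]\le Q\big[\psi\;Q[1/\deg x_t\mid N^y]\big].$$
Adding a point to $N^y$ can only increase $\psi$. It can only decrease $Q[1/\deg x_t\mid N^y]$, because it supplies $x$ with one more independent family of neighbors. Increasing and decreasing functions of a Poisson process are negatively correlated ([16], Theorem 20.4). Therefore
$$\mu_t(D_t>K)\le Q[\psi].$$
The right side does not depend on $t$, and it is small if we choose first $J$ and then $M$ large. The theorem follows from (2.2), (2.6), Lemma 2.4 and the triangle inequality. $\square$

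**5. The tagged edge at the critical point.** From now on $p=1/e$. In this section we work under $Q$ and show that $D_t$ is asymptotic to a count of alternations. Let $t$ be a large integer, and put
$$\lambda=\log t,\qquad\rho=\lambda^4,\qquad\Gamma=\lambda^9.$$
An event holds *with overwhelming probability* (w.o.p.) if its complement has probability smaller than every power of $1/t$. We first check that the following hold w.o.p., for both $x$ and $y$.

(R1) For $u\le s\le t$, both $|S_s-S_u|$ and $|R_s-R_u|$ are at most $2\lambda(\sqrt{s-u}+\lambda)$.

(R2) For every integer $\tau\le t$ with $R_\tau\ge\Gamma/2$, there is $\sigma<\tau$ such that $\rho/4\le R_\sigma\le\rho/2$, $S\ge S_\sigma$ on $[\sigma,\tau]$, and $S_\sigma-S_u\ge\lambda^2$ for some nonnegative $u\in[\sigma-\rho,\sigma]$.

(R3) For all integers $u\le s\le t$ with $S_s\le\min_{[0,u]}S-\lambda^2$, every neighbor of $x_s$ descends from $(y_u,u)$.

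Property (R1) follows from Poisson tail bounds, and (R3) from Lemma 2.1(a) and a union bound.

For (R2), extend $S$ to negative times and reverse time from $\tau$. The process $u\mapsto S_\tau-S_{\tau-u}$ is a version of $S$ and has no upward jumps. So the times it takes to climb from $i\lambda^2$ to $(i+1)\lambda^2$ are i.i.d. By the central limit theorem, each is at most $\rho$ with probability at least $c$. Thus w.o.p., for all integers $\tau\le t$, every run of $\lfloor\lambda^2/8\rfloor$ consecutive indices $i\le t$ contains such a short climb. Choose one with $R_\tau-i\lambda^2\in[\rho/4,\rho/2]$, and let $\sigma$ be the original time at which it begins.

Define
$$U_x=\{R^x\le\rho,\ R^y\ge\Gamma\},\qquad U_y=\{R^y\le\rho,\ R^x\ge\Gamma\}.$$
Let $A_t$ be the greatest length of a sequence of integer times in $[0,t]$ at which $(R^x,R^y)$ lies alternately in $U_x$ and $U_y$. For $1\le r\le t$, let $J_r$ be the greatest number of integer times in $[0,t]$, pairwise at least $r^2$ apart, at which $\max(R^x,R^y)\le r$.

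LEMMA 5.1. (a) $Q[J_r]\le C\lambda$. (b) $Q[A_t]\le C\lambda^4$. (c) $\pi^2A_t/\lambda^2\Rightarrow T$.

PROOF. (a) Choose the times greedily, so that they are stopping times. After each one, with probability at least $1/2$, both coordinates stay below $Cr$ for time $r^2$. By (2.4) and the independence of the coordinates,
$$cr^2Q[J_r]\le\sum_{j\le t+r^2}Q(R_j\le Cr)^2\le Cr^2\lambda.$$

(b) Assume (R1). If a term of an alternating sequence has $\max(R^x,R^y)\in(r/2,r]$, the next term comes at least $cr^2/\lambda^2$ later. So there are at most $C\lambda^2J_r$ such terms. Sum over the $O(\lambda)$ dyadic values of $r$.

(c) The Komlós–Major–Tusnády theorem [15] couples $S^x$ and $S^y$ with independent Brownian motions up to an error $O(\lambda)$ on $[0,t]$. By Lévy's theorem on reflected Brownian motion, there is then a planar Brownian motion $B=(B^x,B^y)$ such that, with probability tending to 1,
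$$\big|R^z_u-\sqrt p\,|B^z_u|\big|\le\lambda^2\qquad(u\le t,\ z=x,y).$$
We may also assume that $B$ oscillates by at most $\lambda$ on unit subintervals of $[0,t]$.

From the first time that $|B|=1$, write $B=\exp(\beta+i\gamma)$, where $\beta$ and $\gamma$ are Brownian motions run with the clock $\int|B|^{-2}$ ([18], Chapter V). Then $\hat\beta(u)=\beta(\lambda^2u)/\lambda$ is a standard Brownian motion. Let $U$ be its hitting time of $1/2$. For every $\varepsilon>0$, with probability tending to 1, the times $t-1$ and $t$ lie between the hitting times of the radii $t^{1/2-\varepsilon}$ and $t^{1/2+\varepsilon}$. So the clock at both times is $\lambda^2(U+o(1))$ in probability.

For $0\le\eta<\pi/4$, let $u_1<u_2<\cdots$ be the successive times at which $\gamma$ comes alternately within $\eta$ of $\pi\mathbb Z$ and of $\pi/2+\pi\mathbb Z$. After the first few, the gaps are i.i.d. with mean
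$$\nu_\eta=(\pi/2-\eta)^2-\eta^2.$$
Hence $u_j/j\to\nu_\eta$ a.s., and the gaps up to clock time $O(\lambda^2)$ are uniformly $o(\lambda^2)$. Fix $a\in\mathbb R$. Since $\{\hat\beta=a\}$ is Lebesgue null, the number of $j$ with $u_j\le\lambda^2(U+o(1))$ and $\hat\beta(u_j/\lambda^2)>a$ is, in probability,
$$\lambda^2\Big(\frac1{\nu_\eta}\int_0^U\mathbf 1\{\hat\beta(u)>a\}\,du+o(1)\Big).\tag{5.1}$$

Fix $\eta,\varepsilon>0$. At a visit to $U_x$ or $U_y$, we have $|B|\ge1$, and $B$ is within angle $\eta$ of the corresponding axis. Alternating visits therefore fall in distinct intervals $[u_j,u_{j+1})$, apart from a bounded number. By continuity, $\hat\beta>-\varepsilon$ at the start of each such interval. So (5.1) with $a=-\varepsilon$ bounds $A_t$ from above.

Conversely, take $\eta=0$ and suppose that $\hat\beta(u_j/\lambda^2)>2\varepsilon$. Then $B$ is on opposite axes, at radius at least $t^\varepsilon$, at the clock times $u_j$ and $u_{j+1}$. At the next integer times, $(R^x,R^y)$ lies in the two different sets $U_x$ and $U_y$. So (5.1) with $a=2\varepsilon$ bounds $A_t$ from below.

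Let $\eta,\varepsilon\to0$. We have $\nu_0=\pi^2/4$. The integral $\int_0^U\mathbf 1\{\hat\beta>0\}\,du$ is the time for a reflected Brownian motion to reach $1/2$, which has the law of $T/4$. $\square$

LEMMA 5.2. *For fixed $s$, with probability tending to 1, both $\Lambda_s(x_t)$ and $D_t$ are at least $A_t-3$.*

PROOF. Let $j_1<j_2<\cdots$ be the alternating visits, chosen greedily. Suppose the visit at $j_i$ is to $U_x$. By (2.4), with conditional probability at least $1-C\lambda^{-3}$, the walk $S^x$ falls by $\rho+\lambda^2+1$ within time $\lambda^{14}$. In that case there is an integer $\sigma_i\in(j_i,j_i+\lambda^{14}+1]$ with
$$S^x_{\sigma_i}\le\min_{[0,j_i]}S^x-\lambda^2.$$
By Lemma 5.1(c), $A_t\le\lambda^{5/2}$ with probability tending to 1. So we may assume that $\sigma_i$ exists for all $i\le A_t$.

By (R1), $j_{i+1}-j_i\ge c\lambda^{16}$ for $i<A_t$, and hence $\sigma_i<j_{i+1}$. Also $j_1\ge\Gamma>s$. By (R3), Lemma 3.1 applies to the times $\sigma_1,\dots,\sigma_{A_t-1}$, which gives the bound on $\Lambda_s(x_t)$. Each vertex $z_i$ in that lemma was reached by a move, so $v_*$ is not among its descendants. This gives the bound on $D_t$. $\square$

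For the upper bound we build a path backward in time, gaining one alternation with each step. The next lemma provides both the step and a way to finish.

LEMMA 5.3. *Condition on $N^x$ and $N^y$ satisfying* (R1). *Let $\sigma+1\le t_1\le t$. Let $w$ be a lineage on $[0,t_1]$ that agrees with $x$ on $[0,\sigma]$ and whose walk satisfies $S^w\ge S^w_\sigma$ on $[\sigma,t_1]$. Suppose that $w$ was selected without examining the linked copies born before $\sigma$, their descendants, or the edges incident to these. The following hold w.o.p., uniformly in the conditioning.*

(a) *If $R_\sigma\ge\rho/4$, then $d(x_\sigma,w(t_1))\le C\log\lambda$.*

(b) *Suppose that $\sigma\ge\rho$ and $S_\sigma-\min_{[\sigma-\rho,\sigma]}S\ge\lambda^2$, and put $\tau=\lfloor\sigma-\rho\rfloor$. Then there is a lineage $w'$ that agrees with $y$ on $[0,\tau]$, has $w'(t_1)$ adjacent to $w(t_1)$, and satisfies $S^{w'}\ge S^y_\tau-2\lambda^5$ on $[\tau,t_1]$. It is found by examining only the linked copies of $y$ born in $[\sigma-\rho,\sigma]$, their descendants, and their edges to $w$.*

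PROOF. Measured from time $\sigma$, the lineage $w$ satisfies (4.1) with $g=1/t$ and $b=1$.

(a) Put $u=\sigma-2\lambda^2$, so that $R_u\ge\rho/5$. By Lemma 2.1(b), w.o.p. $x_u$ has at least $e^{\rho/10}$ neighbors descending from linked copies of $y$.

Also w.o.p., $x$ makes a linked copy during $[u,u+\lambda^2]$ that has at least $M=\lceil e^{\lambda^2/2}\rceil$ descendants $z_1,\dots,z_M$ at time $\sigma$. These lie within $\lambda^3$ generations of that copy w.o.p., since $\sum_{j\ge\lambda^3}(2\lambda^2)^j/j!$ is negligible. By (R1), $x$ moves $O(\lambda^2)$ times during $[u,\sigma]$.

Divide the above neighbors of $x_u$ into $M$ groups, each of size at least $e^{\rho/20}$. The members of group $i$ are adjacent to both $x_\sigma$ and $z_i$ independently, each with probability at least $p^{2\lambda^3}$. Since $\rho=\lambda^4$, w.o.p. every group contains such a vertex $a_i$.

We now have $M$ paths $x_\sigma,a_i,z_i$, and the $2M$ vertices $a_i,z_i$ are distinct and fresh at time $\sigma$. Lemma 4.2 gives $M$ independent trials, each with success probability at least $t^{-10}$. One succeeds w.o.p., and $k(1/t)\le C\log\lambda$.

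(b) By Lemma 2.1(b), w.o.p. $x_\sigma$ has at least $e^{\lambda^2/2}$ neighbors descending from linked copies of $y$ born in $[\sigma-\rho,\sigma]$. These lie within $\lambda^5$ generations of those copies w.o.p., since $\rho\sum_{j\ge\lambda^5}\rho^j/j!$ is negligible.

Apply Lemma 4.1 to each of these neighbors. The trials are independent, each with success probability at least $ct^{-3}$, so one succeeds w.o.p. Let $w'$ be the resulting lineage, extended back to time 0. After time $\sigma$, its walk does not fall below its value at $\sigma$. During $[\tau,\sigma]$, its walk falls by $O(\lambda^3)$ while it follows $y$, by (R1), and by at most $\lambda^5+1$ after it leaves $y$. $\square$

LEMMA 5.4. *We have $f(t)\le C(\log t)^{19}$, and $(D_t-A_t)^+/\lambda^2\to0$ in probability.*

PROOF. Call an integer time a *corner time* if $\max(R^x,R^y)<\Gamma$ at that time. Put $\ell=\lceil\Gamma^2\rceil$ and $\alpha_1=0$, and let $\alpha_{i+1}$ be the first corner time at or after $\alpha_i+\ell$. Let $J\le J_\Gamma$ be the number of $i$ with $\alpha_i\le t$. Let $\xi_i$ be the distance from $x_{\alpha_i}$ to $x_{\alpha_i+2\ell}$, measured in $G^{\mathbf e_{\alpha_i}}$. It is independent of $\mathcal F_{\alpha_i}$ and has mean $f(2\ell)$. We claim that w.o.p.
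$$D_t\le D_0+A_t+\sum_{i\le J}(\xi_i+C\log\lambda).\tag{5.2}$$

Condition on $N^x$ and $N^y$ satisfying (R1) and (R2). Fix $i\le J$, and put $t_0=\alpha_i+\ell$ and $t_1=\min(\alpha_{i+1},t)$. If $t_1\le\alpha_i+2\ell$, then $D_{t_1}\le D_{\alpha_i}+\xi_i$ by monotonicity.

Otherwise, $[t_0,t_1)$ contains no corner time, and by (R1) one of $R^x_{t_1},R^y_{t_1}$ is at least $\Gamma/2$. Let $w_0$ be the corresponding tagged lineage, and put $\tau_0=t_1$. We construct lineages $w_k$ on $[0,t_1]$ and decreasing integers $\tau_k\ge t_0$ with the following properties:

- $w_k$ agrees on $[0,\tau_k]$ with a tagged lineage $z\in\{x,y\}$ for which $R^z_{\tau_k}\ge\Gamma/2$;
- $S^{w_k}\ge S^z_{\tau_k}-2\lambda^5$ on $[\tau_k,t_1]$;
- $d(w_k(t_1),w_0(t_1))\le k$;
- no linked copy born before $\tau_k$, or descendant of one, has been examined.

Given $w_k$, let $\sigma$ be supplied by (R2) for $z$ and $\tau_k$. Then
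$$S^z_{\tau_k}-S^z_\sigma\ge(\Gamma-\rho)/2>2\lambda^5,$$
so Lemma 5.3 applies to $w_k$.

If $\sigma-\rho\ge t_0$, part (b) gives $w_{k+1}$, with $\tau_{k+1}=\lfloor\sigma-\rho\rfloor$. By (R1), $R^z_{\tau_{k+1}}\le\rho$. Since $\tau_{k+1}$ is not a corner time, the other coordinate is at least $\Gamma$ there. So the four properties hold again, and $\tau_{k+1}$ is a visit to $U_z$.

If $\sigma-\rho<t_0$, we stop and use part (a). Since $\sigma\le\alpha_i+2\ell$, monotonicity of $D$ gives
$$D_{t_1}\le D_\sigma+k+C\log\lambda\le D_{\alpha_i}+\xi_i+k+C\log\lambda.$$
The times $\tau_1,\dots,\tau_k$ are alternating visits in $[t_0,t_1)$. So the values of $k$ for different $i$ sum to at most $A_t+J$. A union bound over the $O(t)$ applications of Lemma 5.3 proves (5.2).

By Wald's identity and Lemma 5.1(a),
$$Q\Big[\sum_{i\le J}(\xi_i+C\log\lambda)\Big]\le C\lambda\big(f(2\ell)+\log\lambda\big).\tag{5.3}$$
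First insert the trivial bound $f(2\ell)\le C\lambda^{18}$. The event on which (5.2) fails contributes $o(1)$ to $Q[D_t]$, because $D_t\le C+2N^x_t$. Together with Lemma 5.1(b), this gives $f(t)\le C(\log t)^{19}$.

Applying this bound at time $2\ell$ gives $f(2\ell)\le C(\log\lambda)^{19}$. Hence (5.3) is $o(\lambda^2)$, and the second claim follows. $\square$

**6. Typical vertices at the critical point.** It remains to pass from $Q$ to $\mu_t$, and then from one vertex to several. Now $t$ is real, and we still write $\lambda=\log t$. By Lemma 2.2, $Q[1/\deg x_t]\ge c/\sqrt t$ for large $t$.

For $s\le t$, let $\deg_s x_t\le\deg x_t$ be the degree of $x_t$ in $G^{\mathbf e_s}(t)$. It is independent of $\mathcal F_s$, and $Q[1/\deg_sx_t]=h(t-s)$. Consequently,
$$\frac{d\mu_t}{dQ}\bigg|_{\mathcal F_s}\le\frac{h(t-s)}{Q[1/\deg x_t]}.\tag{6.1}$$
We will twice use an elementary fact. If $X_t\le X'_t$ and both converge in distribution to the same finite limit, then $X'_t-X_t\to0$ in probability.

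LEMMA 6.1. *If $s=s(t)\le t/\lambda$, then $Q[1/\deg_sx_t-1/\deg x_t]=o(t^{-1/2})$.*

PROOF. Let $E'$ be the event that $x_{t/2}$ has a neighbor outside $G^{\mathbf e_s}$. Off $E'$, the two degrees agree by (F1). Since $\deg_sx_t\ge\deg_{t/2}x_t$, the expectation is at most $Q(E')h(t/2)$.

By Donsker's theorem, with probability tending to 1, there is an integer time in $(\lceil s\rceil,t/2]$ at which $S$ is at least $\lambda^2$ below $\min_{[0,\lceil s\rceil]}S$. Then (R3) and (F1) rule out $E'$. Hence $Q(E')\to0$. $\square$

LEMMA 6.2. *Under $\mu_t$, we have $\pi^2D_t/\lambda^2\Rightarrow T$. For each fixed $s_0$, we also have $(D_t-\Lambda_{s_0}(x_t))^+/\lambda^2\to0$ in $\mu_t$-probability.*

PROOF. Lemmas 5.1, 5.2 and 5.4 give both statements under $Q$, along integer times. Put $s=\lfloor t/\lambda\rfloor$, so that $\log s\sim\lambda$. By Lemma 6.1, the bound (6.1) is $1+o(1)$. So $\mu_t$ and $Q$ differ on $\mathcal F_s$ by $o(1)$ in total variation, and both statements hold under $\mu_t$ for $D_s$ and $\Lambda_{s_0}(x_s)$. By monotonicity, it is enough to show that $(D_t-D_s)/\lambda^2\to0$ in $\mu_t$-probability.

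Fix $\varepsilon>0$ and put $t'=\lfloor(1-\varepsilon)t\rfloor$. Under $Q$, the variables $D_s/\lambda^2\le D_{t'}/\lambda^2$ have the same limit law, so their difference tends to 0 in probability. This remains true under $\mu_t$, because its density on $\mathcal F_{t'}$ is at most $C/\sqrt\varepsilon$ by (6.1).

Let $E''$ be the event that $R^y\le\rho$ at some time in $[t',t]$. It depends only on $N^y$, so (2.4) and (2.5) give $\mu_t(E'')\le CQ(E'')$. As $t\to\infty$, $Q(E'')$ tends to the probability that Brownian motion has a zero in $[1-\varepsilon,1]$. This is small when $\varepsilon$ is small.

Off $E''$, let $\sigma<t'$ be the last time before $t$ at which $R^y=\rho/2$. Lemma 5.3(a), applied to the lineage $y$, gives $D_t\le D_{t'}+C\log\lambda$ w.o.p. under $Q$. Since $\mu_t\le C\sqrt t\,Q$, the same holds under $\mu_t$. Letting $\varepsilon\to0$ finishes the proof. $\square$

PROOF OF THEOREM 1.3. Let $v,v'$ be independent uniform nonisolated vertices of $G(t)$. By (2.2), (2.6), Lemmas 3.2 and 6.2 and the triangle inequality,
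$$\frac{d(v,v')-d(v_*,v)-d(v_*,v')}{\lambda^2}\to0\quad\text{in probability}.\tag{6.2}$$

We next show that the empirical law of $\pi^2d(v_*,v)/\lambda^2$ converges in probability to the law of $T$. Let $F$ be bounded and Lipschitz with $EF(T)=0$, and put
$$Z=\sum_{v:\deg v>0}F\big(\pi^2d(v_*,v)/\lambda^2\big).$$
By (2.6), it suffices to show that $Z/m(t)\to0$ in probability.

Fix $s$. For an edge $\mathbf e$ of $G(s)$, define $Z^{\mathbf e}$ in the same way as $Z$, but sum over the nonisolated vertices of $G^{\mathbf e}(t)$ and use the distance in $G^{\mathbf e}(t)$ from each vertex to its ancestor at time $s$. Let $D'_t$ be this distance for $x_t$ and $\mathbf e_s$.

By Lemma 6.1, $\mu_t$ is within $o(1)$ in total variation of the law obtained by weighting $Q$ by $1/\deg_sx_t$. Under that law, Lemma 6.2 for a single initial edge gives $\pi^2D'_t/\lambda^2\Rightarrow T$. Also, $D_t\le D_s+D'_t$, and $D_s$ is tight. Therefore $(D_t-D'_t)/\lambda^2\to0$ in $\mu_t$-probability.

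Write $Z$ and $\sum_{\mathbf e}Z^{\mathbf e}$ as sums over oriented edges, with weights $1/\deg$ and $1/\deg_s$ respectively. Then (2.1) and Lemma 6.1 give
$$E\Big|Z-\sum_{\mathbf e}Z^{\mathbf e}\Big|=o(m(t)).$$

Given $\mathcal F_s$, each $Z^{\mathbf e}$ has mean $o(m(t))$, by (2.2) and Lemma 6.2. The terms belonging to vertex-disjoint edges are independent, and $|Z^{\mathbf e}|\le\|F\|_\infty V^{\mathbf e}(t)$. So (3.1) gives
$$E\Big[\operatorname{Var}\Big(\sum_{\mathbf e}Z^{\mathbf e}\,\Big|\,\mathcal F_s\Big)\Big]\le C\|F\|_\infty^2(1+s)e^{-(2p-p^2)s}m(t)^2.$$
Letting $t\to\infty$ and then $s\to\infty$, we obtain $Z/m(t)\to0$ in probability.

Lemma 2.4 transfers this convergence and (6.2) to $G_n$, where $\lambda$ becomes $\log\log n$. The rescaled distances from $v_*$ to $v_1,\dots,v_k$ therefore converge jointly to $T_1,\dots,T_k$, and (6.2) gives the theorem. The Laplace transform follows from $Ee^{-sT}=1/\cosh\sqrt{2s}$. $\square$
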